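# A one-diagram proof that the interleaving distance is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bjerkevik and Botnan proved that it is NP-hard to decide whether two persistence modules $\mathbf Z^{L\to C}\to\mathbf{Vec}_{\mathbb Z/2}$ are 1-interleaved. We give a simpler proof, directly from 3-SAT. One of our two modules lives on a single level. An interleaving is then just a factorization of a fixed map, and all its conditions reduce to the equations $g_c(A_cv)=1$. The same equations prove NP-hardness for modules over $\mathbf Z^2$, previously known only through the constrained invertibility problem. An independent final section gives a short proof of the sharper known form of that result.

## 1. Introduction

### Definitions

Fix a field $F$. A *module* over a poset is a functor $M$ from the poset to $F$-vector spaces whose total dimension $\dim M=\sum_p\dim M_p$ is finite. It is specified by listing its nonzero spaces and the matrices of the structure maps between them. We use two kinds of poset, each with a shift $p\mapsto p+\delta$.

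* For finite sets $L$ and $C$, the poset $\mathbf Z^{L\to C}$ is $(L\sqcup C)\times\mathbb Z$. Its order is generated by $(a,t)\le(a,t+1)$ for all $a,t$, and by $(l,t)\le(c,t)$ for $l\in L$, $c\in C$, $t\ge3$. We call $t$ the *level* of $(a,t)$, and put $(a,t)+\delta=(a,t+\delta)$.
* The poset $\mathbf Z^2$ has the product order, and $(x,y)+\delta=(x+\delta,y+\delta)$.

A *$\delta$-interleaving* of $M$ and $N$ consists of linear maps $f_p:M_p\to N_{p+\delta}$ and $g_p:N_p\to M_{p+\delta}$, natural in $p$, such that $g_{p+\delta}f_p$ and $f_{p+\delta}g_p$ are the structure maps $M_p\to M_{p+2\delta}$ and $N_p\to N_{p+2\delta}$. The *interleaving distance* $d_I(M,N)$ is the least integer $\delta\ge0$ for which one exists.

An equation between linear maps is *vacuous* if their source or their target is zero.

### Known results

The main theorem of Bjerkevik and Botnan [1, Theorem 3.2] is the following.

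> Unless P = NP, no algorithm polynomial in $\dim M+\dim N$ decides whether $M,N:\mathbf Z^{L\to C}\to\mathbf{Vec}_{\mathbb Z/2}$ are 1-interleaved.

Their reduction from 3-SAT builds a gadget for each variable and another for each clause. It classifies the interleavings of each gadget, and then follows the choices along maps that wire variables to clauses.

For $\mathbf Z^2$ they conjectured NP-hardness, and proved [1, Section 4] that the problem is at least as hard as *constrained invertibility* (CI). This asks for an invertible matrix $T$ such that prescribed entries of $T$ and of $T^{-1}$ vanish.

Bjerkevik, Botnan and Kerber [2] proved the conjecture over finite fields by the chain of reductions
$$\text{3-SAT}\to\text{generalized CI}\to\text{CI}\to\text{interleaving}.$$
They also showed that approximation within any factor below 3 is NP-hard, even for interval decomposable modules. The later accounts [3, 4] rely on this route, and I know of no simpler published proof for either poset.

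### What is new

**Theorem 1.** *Fix a finite field $F$ and an integer $\delta\ge1$. Deciding whether two modules over $\mathbf Z^{L\to C}$ are $\delta$-interleaved is NP-complete, even when $|L|=1$ and one module is supported on a single level. In particular, unless P = NP, no algorithm polynomial in $\dim M+\dim N$ decides it.*

**Theorem 2.** *Fix a finite field $F$ and an integer $\delta\ge1$. Deciding whether two modules over $\mathbf Z^2$ are $\delta$-interleaved is NP-complete.*

Theorem 1 contains the main theorem of [1]. Since CI is in NP, Theorem 2 contains the CI-hardness theorem of [1].

The contribution is the proof, and **Section 2 is the whole proof of Theorem 1**. It is simpler than the earlier ones in three ways.

1. There are no variable gadgets. The entire truth assignment is one vector, the image of one generator.
2. There are no interleavings to classify. Half of the unknown maps are defined by the other half, and one substitution proves both directions of the reduction.
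3. The formula is stored in linear maps, rather than in wiring between many chains. The argument therefore moves to the plane (Section 3), where it replaces all three reductions displayed above.

In exchange, two of our vector spaces are large, whereas those in the construction of [1] have dimension at most 3. The total dimension, which is the input size in the theorem, is still linear in the size of the formula.

The only outside result used is the NP-completeness of 3-SAT [7].

**Borrowed ideas.** Testing that something is nonzero by asking for a one-sided inverse is the clause test of [1], here transposed. Step 1 below is a homogeneous form of the familiar view of SAT as avoiding a union of subspaces; see [6]. Ivanyos, Karpinski and Saxena [5] encoded a choice of vector as a homomorphism from a cyclic module, to prove that finding injective homomorphisms is hard.

## 2. Proof of Theorem 1

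We first take $F=\mathbb Z/2$ and $\delta=1$, as in [1].

**Step 1: the formula as linear maps.** Let $\psi$ be a 3-CNF formula in $x_1,\dots,x_k$. Let $V=F^{k+1}$, with coordinates $v_0,\dots,v_k$. Represent the literal $x_i$ by the linear form $v_i$, and $\neg x_i$ by $v_0-v_i$. Let the family $(A_c:V\to W_c)_{c\in C}$ consist of the map $v\mapsto v_0$ and, for each clause, the map $V\to F^3$ that lists its three literals.

Call $v$ *good* if $A_cv\ne0$ for all $c\in C$. This says that $v_0=1$ and that $(v_1,\dots,v_k)$ satisfies $\psi$. So a good vector exists if and only if $\psi$ is satisfiable.

**Step 2: the modules.** Let $L=\{*\}$. The module $N$ is our family of maps, placed on level 4:
$$N_{(*,4)}=V\xrightarrow{\ A_c\ }W_c=N_{(c,4)}.$$
Let $\Delta:F\to F^C$ be the diagonal and $\pi_c:F^C\to F$ the projections, so that $\pi_c\Delta=1$. The module $M$ is given, for each $c\in C$, by
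$$
\begin{array}{lccccc}
 & t=3 & & t=4 & & t=5\\[3pt]
M_{(*,t)}:\quad & F & \xrightarrow{\ 1\ } & F & \xrightarrow{\ \Delta\ } & F^C\\
 & \big\downarrow{\scriptstyle 1} & & \big\downarrow{\scriptstyle 1} & & \big\downarrow{\scriptstyle \pi_c}\\
M_{(c,t)}:\quad & F & \xrightarrow{\ 1\ } & F & \xrightarrow{\ 1\ } & F
\end{array}
$$
All other spaces are zero. The modules are built in polynomial time, and $\dim M+\dim N\le k+7|C|+3$.

**Step 3: the interleavings.** In a 1-interleaving, $f$ can be nonzero only on level 3, and $g$ only on level 4.

Naturality along $p\le q$ concerns maps $M_p\to N_{q+1}$ for $f$, and maps $N_p\to M_{q+1}$ for $g$. It is vacuous unless $p$ and $q$ both lie on level 3 (for $f$) or both on level 4 (for $g$). The condition on $M_p\to M_{p+2}$ is vacuous unless $p$ lies on level 3. The condition on $N_p\to N_{p+2}$ is always vacuous.

So a 1-interleaving is exactly a choice of horizontal arrows in
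$$
\begin{array}{ccccc}
F & \xrightarrow{\ f_*\ } & V & \xrightarrow{\ g_*\ } & F^C\\
\big\downarrow{\scriptstyle 1} & & \big\downarrow{\scriptstyle A_c} & & \big\downarrow{\scriptstyle \pi_c}\\
F & \xrightarrow{\ f_c\ } & W_c & \xrightarrow{\ g_c\ } & F
\end{array}
$$
such that, for all $c\in C$,
$$f_c=A_cf_*,\qquad \pi_cg_*=g_cA_c,\qquad g_cf_c=1,\qquad g_*f_*=\Delta. \tag{1}$$

The first two equations merely define the $f_c$ and $g_*$ in terms of the vector $v=f_*(1)$ and the functionals $g_c$. After substitution, each of the last two says that
$$g_c(A_cv)=1\quad\text{for all }c\in C.$$
Such functionals exist if and only if $v$ is good. Hence $M$ and $N$ are 1-interleaved if and only if $\psi$ is satisfiable. This proves the theorem of [1].

**The remaining assertions.** For another finite field, add to Step 1 the maps $v\mapsto v_i-av_0$ for $1\le i\le k$ and $a\in F\setminus\{0,1\}$. A good vector can be scaled so that $v_0=1$, and the new maps then say exactly that each $v_i$ is 0 or 1.

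For another $\delta$, replace levels 4 and 5 by $3+\delta$ and $3+2\delta$, and let $M$ be constant on the levels $3\le t<3+2\delta$. Step 3 again gives (1).

Finally, the problem is in NP. An interleaving consists of polynomially many field elements, subject to polynomially many non-vacuous equations. ∎

## 3. The same equations in the plane: proof of Theorem 2

Membership in NP is as before. For hardness, we stretch the point $*$ into a zigzag.

Take the maps $A_c$ of Section 2 and number them by $C=\{0,\dots,m\}$. We may assume $m\ge2$, by repeating a map. For $p=(x,y)$ write $|p|=x+y$, so that $|p+\delta|=|p|+2\delta$. With $\mathbb N=\{0,1,\dots\}$, put
$$S=\{p\in\mathbb N^2: m-2\le|p|\le m\}.$$
The maximal points of $S$ are $p_c=(c,m-c)$ for $c\in C$. The other points form a connected zigzag $B$, and each $p_c$ lies above a point of $B$.

Let $N_{p+\delta}=V$ for $p\in B$, and $N_{p_c+\delta}=W_c$. The structure maps are the identity of $V$ and the $A_c$. For $p\in\mathbb N^2$ let
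$$
M_p=\begin{cases}
F & \text{if } m-2\le|p|<m-2+4\delta,\\
F^C & \text{if } m-2+4\delta\le |p|<m+4\delta,\\
F & \text{if } p=p_c+2\delta\text{ for some } c .
\end{cases}
$$
The structure maps $F\to F$ and $F^C\to F^C$ are identities, those $F\to F^C$ are $\Delta$, and those $F^C\to M_{p_c+2\delta}$ are $\pi_c$. All other spaces of $M$ and $N$ are zero. Both supports are order-convex and $\pi_c\Delta=1$, so these are modules. They are built in polynomial time.

Let $p\le q$. Each of the conditions $M_p\ne0$ and $N_{p+\delta}\ne0$ implies $p\in\mathbb N^2$ and $|p|\ge m-2$. Each of $N_{q+\delta}\ne0$ and $M_{q+2\delta}\ne0$ implies $|q|\le m$. Hence any equation between maps
$$M_p\to N_{q+\delta},\qquad N_{p+\delta}\to M_{q+2\delta},\qquad\text{or}\qquad M_p\to M_{q+2\delta}$$
is vacuous unless $p,q\in S$. The condition on $N_p\to N_{p+2\delta}$ is always vacuous, because $N$ occupies only three consecutive antidiagonals.

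So a $\delta$-interleaving is exactly a factorization $M_p\to N_{p+\delta}\to M_{p+2\delta}$ of the structure map, natural in $p\in S$. On $B$ these three modules are constant, with values $F$, $V$ and $F^C$. Since $B$ is connected, naturality within $B$ says that the factorization is the same pair $(f_*,g_*)$ at all its points.

Write $(f_c,g_c)$ for the pair at $p_c$. The remaining conditions are precisely (1), which is solvable if and only if $\psi$ is satisfiable. ∎

## 4. Supplement: interval modules and the factor 3

Nothing above depends on this section. It shows that the sharper hardness theorem of [2] also has a short proof, valid for both posets and every field.

An *interval module* is $F$ on a connected order-convex set, with identity maps, and zero elsewhere. A direct sum of interval modules is *interval decomposable*.

**Theorem 3.** *Let $F$ be any field. Over $\mathbf Z^2$, and over $\mathbf Z^{L\to C}$ with $|C|=1$, it is NP-hard to distinguish $d_I(M,N)\le1$ from $d_I(M,N)\ge3$. This holds even for interval decomposable modules given by 0/1 matrices.*

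Modules with $d_I\le2$ are 2-interleaved, by composing with structure maps. So the theorem follows from the next two lemmas.

The first lemma replaces Section 2 of [2]. It keeps that paper's device of a diagonal block that absorbs unconstrained entries. It replaces the gadgets by a direct encoding, and the padding lemma by a standard block identity.

**Lemma 4.** *CI is NP-hard over every field.*

*Proof.* Take a 3-CNF formula in which no clause contains both a literal and its negation. Let $\Lambda$ be the set of all literals, and $R$ the disjoint union of the variables and the clauses. Regard each $r\in R$ as a set of literals, a variable $x$ being $\{x,\neg x\}$. Consider matrices indexed by $R\sqcup\Lambda$,
$$T=\begin{pmatrix}G&X\\ *&*\end{pmatrix},\qquad T^{-1}=\begin{pmatrix}D&*\\ Y&*\end{pmatrix},$$
with the following prescribed zeros:

* (a) $X_{r\ell}=Y_{\ell r}=0$ unless $\ell\in r$;
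* (b) $D$ is diagonal, and $G_{rr}=G_{xc}=0$ for all $r\in R$, variables $x$ and clauses $c$.

Suppose $T$ is a solution. Then $GD+XY=I$, so (b) gives
$$(XY)_{rr}=1,\qquad (XY)_{xc}=0. \tag{2}$$
For each $r$ we can therefore choose $\ell(r)\in r$ with $X_{r,\ell(r)}Y_{\ell(r),r}\ne0$. If $\ell(x)=\ell(c)=\ell$ for a variable $x$ and a clause $c$, then $x\cap c=\{\ell\}$. This gives $(XY)_{xc}=X_{x\ell}Y_{\ell c}\ne0$, contradicting (2). So the assignment that makes every $\ell(x)$ false makes every $\ell(c)$ true.

Conversely, take a satisfying assignment. Let $\ell(x)$ be the false literal of $x$, and $\ell(c)$ a true literal of $c$. Let $X$ have ones at the positions $(r,\ell(r))$ and zeros elsewhere, and let $Y=X^{\mathsf T}$. Then (a) and (2) hold, so the mutually inverse matrices
$$T=\begin{pmatrix}I-XY&X\\-Y&I\end{pmatrix},\qquad T^{-1}=\begin{pmatrix}I&-X\\Y&I-YX\end{pmatrix}$$
form a solution. ∎

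The second lemma is the staircase idea of [1, Section 4] and [2, Section 4], phrased with subspaces so that it covers both posets.

**Lemma 5.** *From a CI instance one can construct in polynomial time interval decomposable modules $M,N$, over either poset of Theorem 3, with the following properties. If the instance is solvable, they are 1-interleaved. If they are 2-interleaved, the instance is solvable.*

*Proof.* Let $E=F^n$, where $n$ is the size of the unknown matrix $T$. Number the prescribed zeros $1,\dots,m$; we may assume $m\ge1$. The $k$-th one says $TU_k\subseteq U_k'$ or $T^{-1}U_k\subseteq U_k'$, for a coordinate line $U_k$ and a coordinate hyperplane $U_k'$.

Choose points $a_1,\dots,a_m,w$ such that
$$a_j\not\le a_k+2\ \text{ for } j\ne k,\qquad a_k+3\le w\ \text{ for all }k. \tag{3}$$
In $\mathbf Z^2$, take $a_k=(3k,3m-3k)$ and $w=(3m+3,3m+3)$. In $\mathbf Z^{L\to C}$, take $L=\{1,\dots,m\}$, $C=\{*\}$, $a_k=(k,3)$ and $w=(*,6)$.

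We define submodules $M',N'$ of the constant functor $E$ by generators. If the $k$-th condition concerns $T$, place subspaces as in the table. If it concerns $T^{-1}$, exchange the two rows.

| | $a_k$ | $a_k+1$ | $a_k+2$ | $a_k+3$ |
|---|---|---|---|---|
| $M'$ | $U_k$ | | $E$ | |
| $N'$ | | $U_k'$ | | $E$ |

Thus $M'_p$ is the sum of the subspaces placed for $M'$ at points $\le p$, and likewise for $N'_p$. Let $M,N$ be the quotients obtained by setting all spaces outside $\{p:p\le w+4\}$ to zero. They have polynomial total dimension.

All the subspaces are coordinate subspaces, so $M$ and $N$ split along the standard basis of $E$. The support of each summand is order-convex and has greatest element $w+4$. So each summand is an interval module.

Suppose $T$ is a solution. Then $TM'_p\subseteq N'_{p+1}$ and $T^{-1}N'_p\subseteq M'_{p+1}$ for all $p$. Indeed, it suffices to check the generators. For $U_k$ this follows from the $k$-th condition, and for the other three the target is $E$. So $T$ and $T^{-1}$ restrict to a 1-interleaving of $M'$ and $N'$, which passes to the quotients.

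Conversely, let $(f,g)$ be a 2-interleaving. Between $w$ and $w+4$ both modules are constant with value $E$. Hence $T=f_w$ is invertible, with inverse $g_{w+2}=g_w$. Naturality along $a_k\le w$ gives
$$TM_{a_k}\subseteq N_{a_k+2},\qquad T^{-1}N_{a_k}\subseteq M_{a_k+2}.$$
By (3), only generators with index $k$ contribute to these four spaces. By the table, one of the two inclusions is then the $k$-th condition. So $T$ is a solution. ∎
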